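\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\merge}{\mathbin{\triangleright}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}

\title{Dual cones, a sliced cube, and $(d-i)$-simplicial $i$-simple $d$-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorem of Novik and Zheng that merging preserves the class of $(d-i)$-simplicial $i$-simple $d$-polytopes, and of its three applications: infinite families in dimensions at most eight, infinite self-dual families, and $2^{\Omega(N)}$ types of $(d-2)$-simplicial $2$-simple $d$-polytopes with at most $N$ vertices. There are two ingredients. The first is an identity $(K\merge L)^*=L^*\merge K^*$ for polyhedral cones, which makes both induction on the dimension and a description of the face lattice unnecessary. The second is the observation that the building block needed for the exponential bound is dual to the epigraph of a piecewise linear function on a cube.
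\end{abstract}

\section{Introduction}

The subject of this paper is a class of polytopes that lies between the simplicial and the simple ones.

A $d$-polytope is \emph{$j$-simplicial} if it has only simplices as $j$-faces, and it is \emph{$i$-simple} if each of its $(d-i-1)$-faces lies in precisely $i+1$ facets. We write $\C(i,d)$ for the class of $(d-i)$-simplicial $i$-simple $d$-polytopes. For $2\leq i\leq d-2$, members of this class are hard to find. The classical ones are the hypersimplices, the demicubes, the Gosset--Elte polytopes, and their duals \cite{Coxeter,Grunbaum}. Eppstein, Kuperberg, and Ziegler \cite{EKZ} showed that $\C(2,4)$ is infinite, and Paffenholz and Ziegler \cite{PZ} did the same for $\C(2,d)$ for all $d\geq4$. See \cite{PW,Ziegler} for more on dimension four, where exponentially many examples were already known.

Novik and Zheng \cite{NZ} introduced the \emph{merge} $P_1\merge P_2$ of two $d$-polytopes, taken along a simplex facet of $P_1$ and a simple vertex of $P_2$. Our goal is to give simpler proofs of their main results, which are as follows. (Numbers in \cite{NZ} refer to the May 2023 version.)

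\begin{enumerate}
\item Merging preserves $j$-simpliciality, and it preserves $i$-simplicity \cite[Theorem 4.6]{NZ}; see Theorem \ref{thm:merge}.
\item If $2\leq i\leq d-2\leq 6$ and $(i,d)\neq(3,8),(5,8)$, then $\C(i,d)$ has infinitely many members with a simplex facet and a simple vertex outside that facet \cite[Theorem 5.1]{NZ}; see Theorem~\ref{thm:small}.
\item For $i=2,3,4$, the class $\C(i,2i)$ has infinitely many self-dual members \cite[Theorem 5.4]{NZ}; see Theorem \ref{thm:selfdual}.
\item For every $d\geq4$, the class $\C(2,d)$ has $2^{\Omega(N)}$ members with $N=(3d-3)+k(2d-4)$ vertices \cite[Theorem 6.13]{NZ}; see Theorem \ref{thm:count}.
\end{enumerate}

In \cite{NZ}, the first result is proved by two inductions on the dimension, and the third rests on a description of the face lattice of the merge, proved by another induction. We pass to cones, where merging commutes with duality by a one-line computation. This shows that the merge is convex, that the two halves of the first result are equivalent, and that $K\merge K^*$ is \emph{equal} to its dual cone.

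The longest argument of \cite{NZ} concerns a certain polytope $P^d\in\C(2,d)$ used for the fourth result. It is built one vertex at a time from a pseudo-regular cross-polytope, its facets are found by a beneath--beyond induction, and its $(d-3)$-faces are examined case by case. We instead write down its dual by $3d-3$ explicit inequalities and read off the faces from the slicing of a cube into hypersimplices. The final count then uses only graphs.

The operation itself, the use of Gosset--Elte polytopes, the idea of merging a polytope with its dual, and the idea of counting chains with two choices per link are all due to Novik and Zheng. The slicing of the cube is classical (see \cite{Stanley}), as is the fact that $d$-dimensional hypersimplices are $2$-simplicial and $(d-2)$-simple \cite[pp.~65--66]{Grunbaum}. Our treatment of self-duality is related to Jensen's add-and-cut construction of self-polar polytopes \cite[Section 7.2]{Jensen}. No result of \cite{NZ} is used in the proofs. Apart from basic polytope theory, the only input is Wythoff's construction, which \cite{NZ} also relies on and which enters only for $3\leq i\leq d-3$.

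The paper is organized as follows. Section 2 fixes the language of cones. Section 3 treats the merging operation. Section 4 gives the families in low dimensions and the self-dual families. Section 5 constructs the building block and proves the exponential bound.

\section{Preliminaries}

We refer to \cite{Grunbaum} for background. A $d$-polytope is represented by the cone over it, which is a pointed full-dimensional polyhedral cone in $\R^{d+1}$, and we keep the vocabulary of polytopes. Thus a \emph{vertex} is an extreme ray (or a vector spanning it), and a \emph{$j$-face} has linear dimension $j+1$. We write $V(K)$ for the vertex set of $K$ and $f_j(K)$ for the number of its $j$-faces. Polytopes are counted up to combinatorial equivalence.

For $X\subseteq\R^{d+1}$, let $X^*=\{y:\langle x,y\rangle\geq0\text{ for all }x\in X\}$. Then $(X\cup Y)^*=X^*\cap Y^*$. If $K$ represents a polytope, then $K^*$ represents the dual polytope and $K^{**}=K$. The cone $K$ is $i$-simple if and only if $K^*$ is $i$-simplicial, and the simplex facets of $K$ correspond to the simple vertices of $K^*$.

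A vertex $v$ is \emph{simple} if it lies in exactly $d$ facets or, equivalently, has exactly $d$ neighbors $u_1,\dots,u_d$. In that case $v,u_1,\dots,u_d$ is a basis of $\R^{d+1}$, the tangent cone at $v$ is $\R v+\sum_k\R_{\geq0}u_k$, and any two edges at $v$ lie in a common $2$-face.

For $p\in K$, let $K_p$ be the face of $K$ that has $p$ in its relative interior. We use two elementary facts about polyhedral cones $K$ and $K'$.
\begin{itemize}
\item[(F1)] If $K\subseteq K'$, then a face of $K'$ that is contained in $K$ is a face of $K$.
\item[(F2)] If $K$ and $K'$ agree near $p\in K$, then they have the same tangent cone at $p$. Hence $K_p$ and $K'_p$ have the same dimension and lie in the same number of facets.
\end{itemize}

\section{The merging operation}

\subsection{The definition and duality}

Let $d\geq2$, and let $e_0,\dots,e_d$ be the standard basis of $\R^{d+1}$. Consider the two orthants
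\[
O_+=\{x: x_0\geq0,\ x_1,\dots,x_d\geq0\},\qquad O_-=\{x: x_0\leq0,\ x_1,\dots,x_d\geq0\},
\]
and their common facet $F=O_+\cap O_-$. Each of the two orthants is its own dual.

We say that $L$ is in \emph{vertex position} if $e_0$ is a simple vertex of $L$ with neighbors $e_1,\dots,e_d$. Then $O_+\subseteq L\subseteq O_+\cup O_-$, and so
\begin{equation}\label{eq:split}
L=O_+\cup L_-,\qquad\text{where } L_-:=L\cap O_-.
\end{equation}
By (F1), the only vertices of $L$ in $O_+$ are $e_0,\dots,e_d$. All other vertices have $x_0<0$.

We say that $K$ is in \emph{facet position} if $K^*$ is in vertex position. This means that $F\subseteq K\subseteq O_+$, that $F$ is a facet of $K$, and that the facets adjacent to $F$ lie in the hyperplanes $x_k=0$ for $1\leq k\leq d$.

A linear isomorphism puts any cone with a simple vertex in vertex position, with the neighbors in any prescribed order. Dually, any cone with a simplex facet can be put in facet position, with the vertices of that facet in any prescribed order.

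\begin{definition}\label{def:merge}
If $K$ is in facet position and $L$ is in vertex position, their \emph{merge} along $F$ and $e_0$ is $K\merge L:=K\cup L_-$.
\end{definition}

This is the homogeneous form of \cite[Definition 4.1]{NZ}. Indeed, in a cross-section of $L$, the orthant $O_+$ becomes the simplex spanned by the simple vertex and its neighbors, and the merge replaces this simplex with the cross-section of $K$.

\begin{proposition}\label{prop:dual}
The set $K\merge L$ is a pointed full-dimensional polyhedral cone, and
\[
(K\merge L)^*=L^*\merge K^*.
\]
\end{proposition}

\begin{proof}
Put $M=K^*$. Then $L^*$ is in facet position and $M$ is in vertex position. Dualizing $M=O_+\cup M_-$ gives $K=O_+\cap(M_-)^*$. Dualizing $M_-\subseteq O_-$ gives $L_-\subseteq O_-\subseteq(M_-)^*$. Therefore
\[
(L^*\merge M)^*=L\cap(M_-)^*=(O_+\cup L_-)\cap(M_-)^*=K\cup L_-=K\merge L.
\]
In particular, $K\merge L$ is a convex polyhedral cone. It is full-dimensional and pointed because $K\subseteq K\merge L\subseteq L$. The same computation for the pair $(L^*,K^*)$ gives the stated identity.
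\end{proof}

\subsection{Faces of the merge}

In this subsection $R=K\merge L$. By definition, $K\subseteq R\subseteq L$, and $R$ agrees with $K$ on $\{x_0\geq0\}$ and with $L$ on $\{x_0\leq0\}$.

\begin{lemma}\label{lem:faces}
Let $1\leq j\leq d-1$, and assume that $L$ is $j$-simplicial. (For $j=1$ this always holds.)
\begin{enumerate}
\item A face of $L$ that avoids $e_0$ lies in $O_-$ and is a face of $R$.
\item A face of $R$ of dimension at most $j$ is a face of $K$ or a face of $L$ that avoids $e_0$.
\item A face of $K$ of dimension at most $j$ that is not contained in $F$ is a face of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part (1), all vertices of such a face lie in $L_-\subseteq R$, so (F1) applies.

For part (2), a face of $R$ contained in $K$ is a face of $K$ by (F1). Any other face has the form $R_p$ with $p_0<0$. By (F2), $\dim L_p=\dim R_p\leq j$, so $L_p$ is a simplex. If $e_0$ were one of its vertices, the remaining ones would be neighbors of $e_0$, and $p$ would lie in $O_+$. Hence $L_p$ avoids $e_0$. By part (1) it is a face of $R$, and so $L_p=R_p$.

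For part (3), write the face as $K_p$ with $p_0>0$. By (F2), $\dim R_p\leq j$. Since $R_p\not\subseteq O_-$, parts (1) and (2) show that $R_p$ is a face of $K$. Thus $R_p=K_p$.
\end{proof}

\begin{theorem}\label{thm:merge}
Let $1\leq i,j\leq d-1$. The merge of two $j$-simplicial $d$-polytopes is $j$-simplicial, and the merge of two $i$-simple $d$-polytopes is $i$-simple.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{lem:faces}(2). If $K$ and $L$ are $i$-simple, then $L^*$ and $K^*$ are $i$-simplicial, and hence so is $L^*\merge K^*=R^*$.
\end{proof}

\begin{corollary}\label{cor:graph}
The vertex set of $R$ is $V(K)\cup(V(L)\setminus\{e_0\})$, and
\[
f_m(R)=f_m(K)+f_m(L)-(d+1)\qquad\text{for } m=0 \text{ and } m=d-1.
\]
If $d\geq3$ and $L$ is $2$-simplicial, then the graph of $R$ is the union of the graph of $K$ and the graph of $L$ with $e_0$ deleted. These two graphs intersect in the complete graph on $e_1,\dots,e_d$.
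\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:faces} with $j=1$. It accounts for everything except the vertices and edges of $F$. The vertices of $F$ are vertices of $L$ other than $e_0$. If $L$ is $2$-simplicial, then the $2$-face through the edges $e_0e_k$ and $e_0e_l$ is a triangle, so the edges of $F$ are edges of $L$. This gives the vertex set, the graph, and the formula for $m=0$. The formula for $m=d-1$ follows by Proposition \ref{prop:dual}.
\end{proof}

To iterate the operation, we need a simplex facet together with a simple vertex that is not in it. We call this a \emph{detached pair}. A polytope has a detached pair if and only if its dual does.

\begin{lemma}\label{lem:pairs}\quad
\begin{enumerate}
\item If $(F,v)$ is a detached pair of $K$ and $(F',e_0)$ is a detached pair of $L$, then $(F',v)$ is a detached pair of $R$.
\item If $K$ has more than $d+1$ simplex facets and $L$ has more than $d+1$ simple vertices, then $R$ has a detached pair.
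\end{enumerate}
\end{lemma}

\begin{proof}
In part (1), $v_0>0$, so $v$ is a simple vertex of $R$ by (F2). By Lemma \ref{lem:faces}(1), $F'$ is a facet of $R$ contained in $O_-$, and so it misses $v$.

In part (2), $L$ has a simple vertex $w$ other than $e_0,\dots,e_d$. Then $w\in O_-$ and $w_0<0$, so $w$ is a simple vertex of $R$ by (F2). For the same reason, $R^*=L^*\merge K^*$ has a simple vertex $y\in O_-$ with $y_0<0$. The simplex facet of $R$ defined by $y$ misses $w$, since $\langle w,y\rangle\geq w_0y_0>0$.
\end{proof}

\begin{corollary}\label{cor:iterate}
If $\C(i,d)$ contains a non-simplex $T$ with a detached pair, then it contains infinitely many polytopes with a detached pair.
\end{corollary}

\begin{proof}
Use Lemma \ref{lem:pairs}(1) to form $T\merge T$, $(T\merge T)\merge T$, and so on. These lie in $\C(i,d)$ by Theorem \ref{thm:merge}, and each step adds $f_0(T)-(d+1)>0$ vertices.
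\end{proof}

\section{Applications: part I}

\subsection{Infinite families in dimensions at most eight}

As in \cite{NZ}, we start from four Gosset--Elte polytopes. Their properties are known, but we derive them here from Wythoff's construction \cite[Chapter XI]{Coxeter}, \cite{Maxwell}, which we now recall.

Let $W$ be a Weyl group with a connected simply laced diagram $\Gamma$ on $d$ nodes, and let $\lambda$ be the fundamental weight of a node $s$. Call $J\subseteq\Gamma$ \emph{admissible} if it is connected and contains $s$. For such $J$, put $P_J=\conv(W_J\lambda)$, where $W_J$ is the subgroup generated by $J$. Let $J^\perp$ be the set of nodes that are neither in $J$ nor adjacent to $J$. The following hold.
\begin{itemize}
\item The faces $P_J$, for $J$ admissible, represent the distinct $W$-orbits of positive-dimensional faces of $P_\Gamma$, and $\dim P_J=|J|$. If $J$ is a path starting at $s$, then $P_J$ is a simplex.
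\item The stabilizer of $P_J$ is $W_{J\cup J^\perp}$. The faces containing $P_J$ are the images under this stabilizer of the faces $P_{J'}$ with $J'\supseteq J$ admissible.
\end{itemize}

Let $\Gamma$ consist of a central node and three arms with $p$, $q$, and $1$ nodes, so that $d=p+q+2$. Let $s$ be the tip of the first arm. The polytope $P_\Gamma$ is denoted $p_{q1}$. We need $1_{31}$, $1_{41}$, $2_{31}$, and $2_{41}$, whose diagrams are $D_6$, $D_7$, $E_7$, and $E_8$, respectively. The first two are demicubes.

\begin{lemma}\label{lem:gosset}
Each of these four polytopes $p_{q1}$ lies in $\C(q,d)$ and has more than $d+1$ simplex facets.
\end{lemma}

\begin{proof}
Every admissible set of size $p+2=d-q$ is a path starting at $s$, so $p_{q1}$ is $(d-q)$-simplicial.

The facets come from $\Gamma\setminus a$ and $\Gamma\setminus b$, where $a$ and $b$ are the tips of the second and third arms. The only admissible set $J$ of size $d-q-1$ consists of the first arm and the center, and $J^\perp$ consists of the outer $q-1$ nodes of the second arm. The stabilizer of $P_J$ is thus $W_J\times S_q$. It fixes $P_{\Gamma\setminus b}$, and its subgroup fixing $P_{\Gamma\setminus a}$ is $W_J\times S_{q-1}$. Hence $P_J$ lies in $1+q$ facets, and $p_{q1}$ is $q$-simple.

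Finally, $\Gamma\setminus b$ is a path starting at $s$. It contributes $|W|/d!$ simplex facets, that is, $32$, $64$, $576$, and $17280$, respectively.
\end{proof}

\begin{theorem}\label{thm:small}
Let $2\leq i\leq d-2\leq6$ and $(i,d)\neq(3,8),(5,8)$. Then there are infinitely many $(d-i)$-simplicial $i$-simple $d$-polytopes that have a simplex facet and a simple vertex outside that facet.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:iterate} and duality, it is enough to find one non-simplex with a detached pair in $\C(i,d)$ or in $\C(d-i,d)$. For $i\in\{2,d-2\}$, this is done in Proposition \ref{prop:block} below. Up to duality, the remaining cases are $(3,6)$, $(3,7)$, and $(4,8)$. For these we take
\[
1_{31}\merge(1_{31})^*,\qquad 2_{31}\merge(1_{41})^*,\qquad 2_{41}\merge(2_{41})^*.
\]
By Lemma \ref{lem:gosset} and Theorem \ref{thm:merge}, they lie in the required classes. They have detached pairs by Lemma \ref{lem:pairs}(2), and they are not simplices by Corollary \ref{cor:graph}.
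\end{proof}

\subsection{Self-dual families}

\begin{theorem}\label{thm:selfdual}
For $i=2,3,4$, there are infinitely many self-dual $i$-simplicial $i$-simple $2i$-polytopes.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:small}, $\C(i,2i)$ has members $K$ with a simplex facet and with arbitrarily many vertices. Put $K$ in facet position. Then $K^*\in\C(i,2i)$ is in vertex position, so $K\merge K^*$ lies in $\C(i,2i)$ and has at least $f_0(K)$ vertices. By Proposition \ref{prop:dual}, $(K\merge K^*)^*=K\merge K^*$.
\end{proof}

\section{Applications: part II}

In this section $d\geq4$ and $n=d-1$. We work in the class $\C(d-2,d)$ of $2$-simplicial $(d-2)$-simple polytopes and dualize at the end.

\subsection{A building block from the cube}

\begin{construction}
For $x\in[0,1]^n$, write $|x|=x_1+\dots+x_n$. For $1\leq k\leq n$, let $\ell_k(s)=(2k-1)s-k(k-1)$, which is the affine function that agrees with $s^2$ at $k-1$ and $k$. Define
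\[
U=\{(x,y)\in[0,1]^n\times\R:\ y\geq\ell_k(|x|)\ \text{ for } 1\leq k\leq n\}.
\]
The recession cone of $U$ is the upward vertical ray. Hence the closed cone over $U\times\{1\}$ represents a $d$-polytope $Q$, obtained from $U$ by adding a single vertex $\omega$ at infinity.
\end{construction}

Since $\ell_{k+1}(s)-\ell_k(s)=2(s-k)$, the largest of the numbers $\ell_1(|x|),\dots,\ell_n(|x|)$ is $\ell_k(|x|)$ exactly on the slice
\[
\Delta_k=\{x\in[0,1]^n:\ k-1\leq|x|\leq k\}.
\]
The nonempty proper faces of $Q$ other than $\omega$ are therefore of two kinds. A \emph{vertical} face consists of $\omega$ and the part of $U$ above a face of the cube. A \emph{lower} face projects bijectively onto a face of some $\Delta_k$. In particular, $Q$ has $2n$ vertical facets and $n$ lower facets.

The extra coordinate $x_{n+1}=k-|x|$ identifies $\Delta_k$ with the hypersimplex of all points of $[0,1]^{n+1}$ with coordinate sum $k$. Its faces are obtained by fixing some coordinates at $0$ or $1$. So its vertices are $0/1$-vectors, and each face of dimension $m\geq1$ is a copy of $\{z\in[0,1]^{m+1}:\sum z_l=r\}$ for an integer $1\leq r\leq m$. For $m=1$ this is the segment from $(1,0)$ to $(0,1)$, and for $m=2$ it is a triangle. We label the vertices of $Q$ other than $\omega$ by the subsets $S$ of $[n]=\{1,\dots,n\}$.

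\begin{proposition}\label{prop:block}
The polytope $Q$ is $2$-simplicial and $(d-2)$-simple, and it has $3d-3$ facets. The vertex $\omega$ has degree $2^n$, and the vertex $S$ has degree $n+1+|S|(n-|S|)$. The sets of size at least $n-1$ span a simplex facet $\Phi$, and $(\Phi,\emptyset)$ is a detached pair.
\end{proposition}

\begin{proof}
We have seen that the lower $2$-faces are triangles. A vertical $2$-face lies above an edge of the cube, so its vertices are the two ends of that edge and $\omega$. Thus $Q$ is $2$-simplicial.

The edges of $Q$, and the numbers of facets containing them, are as follows. Here $a$ and $b$ are distinct elements of $[n]\setminus S$.
\begin{center}
\begin{tabular}{c|c|c}
edge & vertical facets & lower facets\\ \hline
$\{\omega,\ S\}$ & $n$ & $0$\\
$\{S,\ S\cup a\}$ & $n-1$ & $1$\\
$\{S\cup a,\ S\cup b\}$ & $n-2$ & $2$
\end{tabular}
\end{center}
Every edge lies in $n=d-1$ facets, so $Q$ is $(d-2)$-simple. The list of edges also gives the degrees, and shows that the simple vertices are exactly $\emptyset$ and $[n]$. The facet $\Phi$ is the lower facet over $\Delta_n$. It has $d$ vertices, and $\emptyset$ is not among them.
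\end{proof}

\begin{remark}
The dual $Q^*$ is combinatorially the polytope $P^d$ of \cite{NZ}. To compare with the facet list in \cite[Lemma 6.10]{NZ}, match the facets $x_a=1$ and $x_a=0$ with the vertices $u_a$ and $u'_a$, and the facet over $\Delta_k$ with the vertex $v_{k-1}$. For $d=4$ it is the polytope $P_9$ of Paffenholz and Werner \cite{PW}. We do not use these identifications.
\end{remark}

\subsection{Exponentially many combinatorial types}

\begin{theorem}\label{thm:count}
Let $d\geq4$ and $k\geq1$. There are at least $2^{k-1}$ combinatorial types of $(d-2)$-simplicial $2$-simple $d$-polytopes with $(3d-3)+k(2d-4)$ vertices, each with a simplex facet and a simple vertex outside that facet. In particular, for fixed $d$ there are $2^{\Omega(N)}$ such types with at most $N$ vertices.
\end{theorem}

\begin{proof}
Take copies $Q_1,\dots,Q_{k+1}$ of $Q$, and mark the faces of $Q_t$ with the subscript $t$. Fix a sequence $\epsilon=(\epsilon_2,\dots,\epsilon_{k+1})\in\{0,1\}^k$. Let $R_1=Q_1$, and let $R_t=R_{t-1}\merge Q_t$ be a merge along $\Phi_{t-1}$ and $\emptyset_t$. By Lemma \ref{lem:pairs}(1), $(\Phi_t,\emptyset_1)$ is a detached pair of $R_t$, so the process can continue.

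The $t$th polytope is attached by identifying the neighbors of $\emptyset_t$, namely $\omega_t$ and the singletons of $Q_t$, with the vertices of $\Phi_{t-1}$ in any order we like. We identify $\omega_t$ with $[n]_{t-1}$ if $\epsilon_t=0$, and with a set of size $n-1$ if $\epsilon_t=1$.

By Theorem \ref{thm:merge} and Corollary \ref{cor:graph}, the polytope $R=R_{k+1}$ lies in $\C(d-2,d)$ and has $(3d-3)+k(2d-4)$ facets. Its graph $G$ is obtained from the graphs of the $Q_t$ by deleting $\emptyset_2,\dots,\emptyset_{k+1}$ and making the above identifications. Since $n-1\geq2$, no vertex takes part in two identifications.

\smallskip
\textbf{Claim 1}: \emph{$G$ has exactly two vertices of degree $d$, one of which is $\emptyset_1$.}

An identified vertex has some degree $\alpha\geq d$ in $Q_{t-1}$ and some degree $\beta\geq2n>d$ in $Q_t$, so its degree in $G$ is $\alpha+\beta-d>d$. All other vertices of $G$ keep the degree they have in $Q$. The only simple vertices that are neither deleted nor identified are $\emptyset_1$ and $[n]_{k+1}$.

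\smallskip
\textbf{Claim 2}: \emph{The rooted graph $(G,\emptyset_1)$ determines $\epsilon$.}

Let $V_0$ consist of the root and its neighbors, and let $V_t=V(R_t)$ for $t\geq1$. Then $V_t\setminus V_{t-1}$ consists of the $2^n-n-1$ sets of size at least two in $Q_t$. The neighbors of $\omega_t$ outside $V_{t-1}$ are exactly these sets. Each singleton of $Q_t$ has $n-1$ neighbors outside $V_{t-1}$, and the remaining vertices of $V_{t-1}$ have none. Since $n\geq3$, we have $2^n-n-1>n-1$. So $\omega_t$ is the unique vertex of $V_{t-1}$ with the most neighbors outside $V_{t-1}$, and adding these neighbors gives $V_t$. Starting from $V_0$, we thus recover all $\omega_t$ and $V_t$. For $t\geq2$, the number of neighbors of $\omega_t$ inside $V_{t-1}$ is its degree as a vertex of $Q_{t-1}$. This is $n+1$ if $\epsilon_t=0$ and $2n$ if $\epsilon_t=1$, which proves the claim.

\smallskip
By the two claims, each isomorphism type of graph arises from at most two of the $2^k$ sequences $\epsilon$. Hence the polytopes $R$ have at least $2^{k-1}$ combinatorial types, and their duals are the required polytopes. For the last assertion, take $k=\lfloor(N-3d+3)/(2d-4)\rfloor$.
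\end{proof}

\end{document}
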